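\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sphere}{\mathbb S}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm U}
\newcommand{\T}{\mathrm T}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathfrak F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[On the Fibers of Einstein Structures]{On the Fibers of Einstein Structures for $\SO_0(p,p+1)$:\\ a Correction and a Short Proof}
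\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a closed oriented surface $S$ of genus $g\geq 2$ and an integer $p\geq 3$. A Hitchin representation $\rho:\pi_1S\to\SO_0(p,p+1)$, or any $p$-Anosov deformation of an $\iota$-Fuchsian, determines a closed manifold $M_\rho$ modeled on the Einstein universe $\Ein^{p-1,p}$. The main theorem of Davalo and Evans states that $M_\rho$ fibers over $S$ with fiber $\T^1\RP^{p-1}$ for $p$ even and $\Ein^{p-1,p-2}$ for $p$ odd. We show that this statement is false for every $p\geq3$, and that it becomes true on double covers. We prove the corrected theorem for the same class of representations. The proof uses one convex function and one determinant, and finds the fiber at once for all $p$ and all $\iota$. We also determine $M_\rho$ as a smooth bundle over $S$.
\end{abstract}

\maketitle
\tableofcontents

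\section{Introduction}

The representations of $\pi_1S$ discovered by Hitchin \cite{Hit92} are Anosov, by work of Labourie \cite{Lab06}. Through the constructions of Guichard-Wienhard \cite{GW12} and Kapovich-Leeb-Porti \cite{KLP18}, they act properly and cocompactly on open subsets of flag manifolds. We are concerned with the space $\Ein^{p-1,p}$ of null lines in $\R^{p,p+1}$. A $p$-Anosov representation $\rho:\pi_1S\to\SO_0(p,p+1)$ has a limit map $\xi$, which assigns an isotropic $p$-plane to each point of $\partial\pi_1S$, and one sets
\begin{equation}\label{Eq:Omega}
\Omega_\rho=\Ein^{p-1,p}\setminus\bigcup_{x\in\partial\pi_1S}\mathbb P(\xi(x)),\qquad M_\rho=\rho(\pi_1S)\backslash\Omega_\rho .
\end{equation}
Using null rays in place of null lines gives a double cover $\wh M_\rho\to M_\rho$.

A representation is \emph{$\iota$-Fuchsian} if it is the composition of a discrete and faithful $\rho_0:\pi_1S\to\SL(2,\R)$ with a Lie group homomorphism $\iota:\SL(2,\R)\to\SO_0(p,p+1)$. We call $\rho$ a \emph{$p$-Anosov deformation of an $\iota$-Fuchsian} if a path of $p$-Anosov representations joins it to one. Hitchin representations are the case where $\iota$ is irreducible. For all these deformations, $M_\rho$ fibers over $S$ \cite{AMTW25}, and two questions arise:
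\begin{enumerate}[noitemsep,label=(\roman*)]
\item Which manifold is the fiber?
\item Which bundle is $M_\rho$?
\end{enumerate}

The main theorem of Davalo and Evans \cite[Theorem 1.1 and Corollary 1.2]{DE25} answers (i) with $\T^1\RP^{p-1}$ for $p$ even and $\Ein^{p-1,p-2}$ for $p$ odd. \emph{That theorem cannot be proved as stated, because it is false.} The two manifolds have the correct double covers, but they are quotients by the wrong involutions. This paper gives a short proof of the corrected theorem, under the same hypotheses, together with a disproof of the original.

\subsection{Main Results}

Throughout, $p\geq3$, and $\sphere(E)$ is the unit sphere of a Euclidean vector space or vector bundle $E$.

\subsubsection{Topology of the fiber}

Put $k=\lfloor p/2\rfloor$, and let $\langle\cdot,\cdot\rangle_\C$ be the standard Hermitian product on $\C^{k+1}$, linear in the first variable. Define real subspaces $U_p\subset W_p\subset\C^{k+1}$, of dimensions $p$ and $p+1$, by
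\[
(U_p,W_p)=\begin{cases}(\C^k\oplus0,\ \C^k\oplus\R)&\text{if }p=2k,\\(\C^k\oplus\R,\ \C^k\oplus\C)&\text{if }p=2k+1.\end{cases}
\]
The model fiber $\F_p$ and its double cover are
\[
\wh\F_p=\{(u,w)\in\sphere(U_p)\times\sphere(W_p)\mid\langle w,u\rangle_\C=0\},\qquad \F_p=\wh\F_p/\big((u,w)\sim(-u,-w)\big).
\]

\begin{theorem}[Topology of Fibers]\label{Thm:Fiber}
Let $\rho:\pi_1S\to\SO_0(p,p+1)$ be Hitchin, or more generally a $p$-Anosov deformation of an $\iota$-Fuchsian. Then $M_\rho$ and $\wh M_\rho$ are smooth fiber bundles over $S$ with fibers $\F_p$ and $\wh\F_p$, respectively. Moreover:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item For $p$ even, $\wh\F_p$ is diffeomorphic to $\T^1\sphere^{p-1}$.
\item For $p$ odd, $\wh\F_p$ is diffeomorphic to $\sphere^{p-1}\times\sphere^{p-2}$.
\end{enumerate}
\end{theorem}

The idea is as follows. The fiber is cut out by a pencil of $(p+1)\times p$ matrices, and its diffeomorphism type is unchanged by small perturbations of the pencil and by changes of bases. Pencils of this size have a \emph{dense orbit} under changes of bases. So there is only one possible fiber, and any convenient pencil computes it.

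The manifolds in (i) and (ii) also doubly cover $\T^1\RP^{p-1}$ and $\Ein^{p-1,p-2}$. However, no choice of fibration of $M_\rho$ produces these quotients.

\begin{theorem}[Obstruction]\label{Thm:Obstruction}
Let $\rho$ be as in Theorem \ref{Thm:Fiber}. Let $F=\T^1\RP^{p-1}$ if $p$ is even and $F=\Ein^{p-1,p-2}$ if $p$ is odd. Then $M_\rho$ is not homotopy equivalent to any smooth $F$-bundle over $S$, and $\F_p$ is not homotopy equivalent to $F$.
\end{theorem}

For example, $\F_3\cong\RP^2\times\sphere^1$ has fundamental group $\Z_2\times\Z$, whereas $\pi_1\Ein^{2,1}=\Z$. Theorem \ref{Thm:Obstruction} also rules out the statement for $\mathsf G_2'$ in \cite[Corollary 1.3]{DE25} and the global models in \cite[Theorems 1.4, 1.7, 1.8]{DE25}.

\subsubsection{Global Topology}

Write vectors of $\C^k\oplus\C$ as $u=(u',u'')$. The group $\U(k)\times\U(1)$ acts on $\wh\F_p$ and on $\F_p$ by
\begin{equation}\label{Eq:Action}
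(\tau,\lambda)\cdot(u,w)=\big((\tau u',u''),\ (\lambda\tau w',\lambda^{p-2k}w'')\big).
\end{equation}
Thus Hermitian vector bundles $\E$ and $\K$ over $S$, of ranks $k$ and $1$, have associated bundles $\F_p(\E,\K)$ and $\wh\F_p(\E,\K)$. We will see that $\iota$ has exactly one irreducible summand of odd dimension. Call that dimension $2q+1$, so that $q=p$ in the Hitchin case.

\begin{theorem}[Global Topology]\label{Thm:Global}
Let $\rho$ be as in Theorem \ref{Thm:Fiber}. Then $M_\rho$ is diffeomorphic to $\F_p(\E,\K)$ and $\wh M_\rho$ to $\wh\F_p(\E,\K)$, where
\[
\deg\K=2g-2,\qquad \deg\E=(g-1)\Big(2\Big\lfloor\frac{q^2}{4}\Big\rfloor-\frac{p-q}{2}\Big).
\]
When $\rho$ is $\iota$-Fuchsian, these are isomorphisms of bundles for the projection of Lemma \ref{Lem:Fibration}.
\end{theorem}

This yields the global descriptions of \cite{DE25} on the double cover. Set $w_2(\rho)=(g-1)\frac{p-q}2\bmod 2$, which is the parity of both $\deg\E$ and $\deg(\K\otimes\E)$. For $\lambda\in\U(1)$, let $\eta(\lambda)$ act on $(u,v)\in\T^1\sphere(\C^k)$ by multiplying the component of $v$ in $(\C u)^\perp$ by $\lambda$. Unit tangent bundles of sphere bundles are taken fiberwise.

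\begin{corollary}\label{Cor:Cover}
The bundle $\wh M_\rho\cong\wh\F_p(\E,\K)$ has the following descriptions.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item For $p$ odd, it is $\sphere(\E\oplus\R)\times_S\sphere(\K\otimes\E)$.
\item For $p$ even, it is the quotient of $\sphere(\K)\times_S\T^1\sphere(\E)$ by $(x\lambda,y)\sim(x,\eta(\lambda)y)$.
\item For $p$ divisible by four, it is $\T^1\sphere(\E)$.
\item For $p\geq5$ odd, or $p$ divisible by four, it is trivial if and only if $w_2(\rho)=0$.
\end{enumerate}
\end{corollary}

We do not decide whether $M_\rho$ itself is a product in the cases where $\wh M_\rho$ is.

\subsection{Related Work and Further Remarks}

The closest work is \cite{DE25}, and we know of no other proof or correction of its main theorem. The argument there imports a fibration theorem for Busemann functions from \cite{Dav25}, classifies the homomorphisms $\iota$, and writes down their Higgs bundles. It then deforms the pencil by hand, in three kinds of blocks, to a normal form that depends on the parity of $p$. For Theorem \ref{Thm:Fiber}, Lemma \ref{Lem:Fibration} replaces the first of these steps and Lemma \ref{Lem:Dense} replaces all the others. No result of \cite{DE25} is used.

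Several ingredients are borrowed, although we prove them here.
\begin{itemize}
\item The description of $M_\rho$ as a bundle associated to a circle action is due to Alessandrini-Maloni-Tholozan-Wienhard \cite{AMTW25}.
\item The projection in Lemma \ref{Lem:Fibration} is Davalo's nearest point projection. Bases of pencils and their invariance under regular deformation are also his \cite{Dav25}. We obtain the projection from the convexity argument of Kempf-Ness \cite{KN79}; see \cite{RS90} for real groups.
\item The dense orbit is a classical part of Kronecker's theory of matrix pencils; see \cite[Chapter XII]{Gan59} for that theory.
\item From \cite{DE25} come the view of the base as a sphere bundle, the model pencil, and the identification of its double cover. Section \ref{Sec:Global} uses their deformation, written in weight spaces instead of Higgs bundles, and their idea of reversing the complex structure when $4\mid p$.
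\end{itemize}
What is new is the use of the dense orbit to find the fiber, the correct quotient, and the obstruction.

For $p=2$ the definition of $\F_p$ gives one circle, which is the fiber found by Collier-Tholozan-Toulisse \cite{CTT19}, whereas $\T^1\RP^1$ is two circles. Fibers in other flag manifolds are computed in \cite{ADL24,AMTW25,Har26}.

\section{Preliminaries}

This section fixes notation and states the general results on Anosov representations that we quote.

\subsection{The Model Space}

Split $\R^{m,n}=U\oplus W$ orthogonally, so that the quadratic form is $Q(u+w)=|u|^2-|w|^2$ for Euclidean norms on $U$ and $W$. We use $\langle\cdot,\cdot\rangle$ and $\perp$ for the Euclidean structure $|u|^2+|w|^2$. The space of null rays is $\sphere(U)\times\sphere(W)$, and
\[
\Ein^{m-1,n-1}=\big(\sphere(U)\times\sphere(W)\big)/\pm1 .
\]
Let $L$ be the line bundle of this double cover. For $\zeta$ tangent at $(u,w)$ and $s,t\in\R$, the isomorphism $(\zeta,s,t)\mapsto\zeta+su+tw$ onto $\R^{m,n}$ changes sign when $(u,w,\zeta)$ does. Hence $\T\Ein^{m-1,n-1}\oplus\R^2\cong L^{\oplus(m+n)}$, and the total Stiefel-Whitney class is
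\begin{equation}\label{Eq:SW}
w(\Ein^{m-1,n-1})=(1+w_1(L))^{m+n}.
\end{equation}

On $\sphere^{p-1}\times\sphere^p$, the map $-1$ reverses orientation and the connected group $\SO_0(p,p+1)$ preserves it. So $\wh M_\rho$ is the orientation cover of $M_\rho$.

\subsection{Domains of Discontinuity}

A representation $\rho$ is \emph{$p$-Anosov} if the ratio of the $p$-th and $(p+1)$-st singular values of $\rho(\gamma)$ grows at least exponentially with the word length of $\gamma$. Hitchin representations have this property \cite{Lab06}.

\begin{theorem}\label{Thm:Background}
Let $\rho:\pi_1S\to\SO_0(p,p+1)$ be $p$-Anosov.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item There is a unique continuous equivariant map $\xi$ from $\partial\pi_1S$ to the isotropic $p$-planes taking the attracting point of each $\gamma\neq1$ to the attracting $p$-plane of $\rho(\gamma)$.
\item The action on the open set $\Omega_\rho$ of \eqref{Eq:Omega} is properly discontinuous and cocompact.
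\item The diffeomorphism type of $M_\rho$ is constant along paths of $p$-Anosov representations.
\end{enumerate}
\end{theorem}

See \cite{GGKW17} for (i) and \cite[Theorem 8.6]{GW12} for (ii). Part (iii) originates in \cite[Theorem 9.12]{GW12}; for the smooth version see \cite[Corollary 7.15]{Dav25} and \cite{AMTW25}. The same facts are quoted in \cite{DE25}. By (iii), \emph{we assume from now on that $\rho=\iota\circ\rho_0$ is $\iota$-Fuchsian and $p$-Anosov.}

\subsection{\texorpdfstring{$\iota$}{iota}-Fuchsian Representations}\label{Sec:Fuchsian}

Let $H=\SL(2,\R)$ act on $V=\R^{p,p+1}$ through $\iota$. Let $K=\SO(2)$, with elements the rotations $r_\theta$, and let $\Ha^2=H/K$, with base point $o$. We identify the plane $\p$ of traceless symmetric matrices with $\C$, in such a way that conjugation by $r_\theta$ is multiplication by $e^{2i\theta}$.

A Cartan involution of a semisimple subalgebra extends to the ambient semisimple Lie algebra \cite{Mos55}. We can therefore choose the splitting $V=U\oplus W$ so that $K$ preserves $U$ and $W$, while each $X\in\p$ acts by a symmetric operator that exchanges them.

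Let $0\neq X\in\p$. Its spectrum on $V$ is symmetric about $0$, and all such $X$ are $K$-conjugate up to a positive scalar. Since $H=K\exp\p$, the gap between singular values forces $X$ to have $p$ positive eigenvalues, $p$ negative ones, and a one-dimensional kernel. As $\dim W>\dim U$, the map $X:W\to U$ already has a kernel. Hence
\begin{equation}\label{Eq:Kernel}
\ker X\text{ is a line in }W.
\end{equation}

Let $V^+(X)$ be the sum of the positive eigenspaces of $X$. Since $X$ is skew for $Q$, this $p$-plane is isotropic and $Q$-orthogonal to $\ker X$. It is preserved by the Borel subgroup fixing the endpoint $x\in\partial\Ha^2$ of the ray $\exp(tX)o$. So $x\mapsto V^+(X)$ is a continuous $H$-equivariant map. It takes attracting points to attracting planes, because every hyperbolic element is conjugate to some $\pm\exp X$. It is therefore the limit map, and
\begin{equation}\label{Eq:FuchsianDomain}
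\Omega_\rho=\{[v]\in\Ein^{p-1,p}\mid v\notin V^+(X)\text{ for all }0\neq X\in\p\}
\end{equation}
is $H$-invariant.

\section{\texorpdfstring{$(\SO_0(p,p+1),\Ein^{p-1,p})$}{(SO(p,p+1), Ein)}-Geometric Structures}

The proofs proceed in four steps.
\begin{enumerate}[label=(\roman*)]
\item (Fibration) Minimizing the length of a null vector fibers $M_\rho$ over $S$. The fiber is the base of a pencil.
\item (Fiber) All regular pencils have the same base. This proves Theorem \ref{Thm:Fiber}.
\item (Obstruction) A projective plane in the fiber detects $w_1$ and $w_2$. This proves Theorem \ref{Thm:Obstruction}.
\item (Global Topology) The weights of $K$ determine the bundle. This proves Theorem \ref{Thm:Global}.
\end{enumerate}

\subsection{Fibration by Bases of Pencils}

\begin{definition}[Base of Pencil]
Let $U$ and $W$ be Euclidean spaces of dimensions $p$ and $p+1$. A \textbf{pencil} is an $\R$-linear map $\beta:\C\to\mathrm{Hom}(U,W)$. It is \textbf{regular} if $\beta(z)$ is injective for all $z\neq0$. Its \textbf{base} is $\B(\beta)=\wh\B(\beta)/\pm1$, where
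\[
\wh\B(\beta)=\{(u,w)\in\sphere(U)\times\sphere(W)\mid w\perp\beta(z)u\text{ for all }z\in\C\}.
\]
\end{definition}

Regularity, called $\Ein$-regularity in \cite{DE25}, is an open condition. For regular $\beta$, the spaces $N_u(\beta)=(\beta(\C)u)^\perp\subset W$ form a smooth vector bundle of rank $p-1$ over $\sphere(U)$, whose unit sphere bundle is $\wh\B(\beta)$. Two regular pencils matter here:
\begin{itemize}[noitemsep]
\item the pencil $\beta_\iota(X)=X|_U$ for $X\in\p=\C$, which is regular by \eqref{Eq:Kernel};
\item the \emph{model pencil} $\beta_{\mathrm{mod}}(z)u=zu$ from $U_p$ to $W_p$, for which $\wh\B(\beta_{\mathrm{mod}})=\wh\F_p$.
\end{itemize}

Let $P=\rho_0(\pi_1S)\backslash H$, a principal $K$-bundle over $S$.

\begin{lemma}[Fibration]\label{Lem:Fibration}
There are diffeomorphisms $M_\rho\cong P\times_K\B(\beta_\iota)$ and $\wh M_\rho\cong P\times_K\wh\B(\beta_\iota)$.
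\end{lemma}

\begin{proof}
For a null vector $v\neq0$, define $f_v:\Ha^2\to\R$ by $f_v(ho)=|h^{-1}v|^2$. Given $h\in H$ and $0\neq X\in\p$, decompose $h^{-1}v=\sum v_\lambda$ into eigenvectors of $X$. Then
\begin{equation}\label{Eq:Convex}
f_v(h\exp(tX)o)=\sum_\lambda e^{-2\lambda t}|v_\lambda|^2 .
\end{equation}
By \eqref{Eq:Kernel}, the null vector $h^{-1}v$ is not in $\ker X$. So $f_v$ has positive second derivative along every geodesic.

Take $h=1$. If \eqref{Eq:Convex} stays bounded as $t\to+\infty$, then $v\in V^+(X)\oplus\ker X$. In that case $0=Q(v)=Q(v_0)=-|v_0|^2$, so $v\in V^+(X)$. Thus for $[v]\in\Omega_\rho$, the closed convex set $\{f_v\leq f_v(o)\}$ contains no ray from $o$, and is compact. It follows that $f_v$ has a unique critical point $\pi([v])$, a nondegenerate minimum. The map $\pi:\Omega_\rho\to\Ha^2$ is $H$-equivariant, and it is smooth by the implicit function theorem.

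For $v=u+w$, the point $o$ is critical exactly when $\langle Xv,v\rangle=2\langle Xu,w\rangle$ vanishes for all $X\in\p$. Such a $v$ lies in no $V^+(X)$, so $\pi^{-1}(o)=\B(\beta_\iota)$. By equivariance, $[h,\ell]\mapsto h\ell$ is a diffeomorphism $H\times_K\B(\beta_\iota)\to\Omega_\rho$. The same holds with rays in place of lines. Now divide by $\pi_1S$.
\end{proof}

\subsection{Description of the Fiber}

Write $\beta\approx\beta'$ if there is a diffeomorphism $\wh\B(\beta)\to\wh\B(\beta')$ \emph{that commutes with $-1$}. Call $\beta$ and $\beta'$ \emph{equivalent} if there are linear isomorphisms $\phi:U\to U'$ and $\psi:W\to W'$, not necessarily isometries, with $\beta'(z)\phi=\psi\beta(z)$ for all $z$.

\begin{lemma}[Invariance]\label{Lem:Invariance}
Let $\beta$ be regular. If $\beta'$ is sufficiently close to $\beta$, or equivalent to $\beta$, then $\beta\approx\beta'$.
\end{lemma}

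\begin{proof}
In the first case, the orthogonal projection $\Pi_u:N_u(\beta)\to N_u(\beta')$ is invertible for all $u$ in the compact set $\sphere(U)$, and $\Pi_{-u}=\Pi_u$. Use the map $(u,w)\mapsto(u,\Pi_uw)$. In the second case use $(u,w)\mapsto(\phi u,(\psi^{\mathsf T})^{-1}w)$. In both cases, rescale the resulting vectors to unit length.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Uniqueness of the Base]\label{Lem:Dense}
Any two regular pencils satisfy $\beta\approx\beta'$.
\end{lemma}

\begin{proof}
Choose bases and view a pencil as the pair of $(p+1)\times p$ matrices $A=\beta(1)$, $B=\beta(i)$. Appending a column defines a linear map between spaces of dimension $p+1$:
\[
\mu:W\to\R[t]_{\leq p},\qquad\mu(w)=\det(\,tA-B\mid w\,).
\]
Its determinant is a polynomial in $(A,B)$. This polynomial is not zero: for $Ae_j=e_j$ and $Be_j=e_{j+1}$, the maximal minors of $tA-B$ are $\pm1,\pm t,\dots,\pm t^p$. So $\mu$ is invertible for a dense set of pencils. By Lemma \ref{Lem:Invariance}, it suffices to treat regular pencils in this set.

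The vector $(tA-B)u$ is a combination of the columns of $tA-B$. Hence
\[
\mu(Bu)=t\,\mu(Au)\qquad\text{for all }u\in U.
\]
In particular, the injective map $\mu A$ takes values in $\R[t]_{\leq p-1}$, and is an isomorphism onto it. The isomorphisms $\phi=\mu A$ and $\psi=\mu$ carry $(A,B)$ to the pair of maps $f\mapsto f$ and $f\mapsto tf$ from $\R[t]_{\leq p-1}$ to $\R[t]_{\leq p}$. So all the pencils in question are equivalent, and Lemma \ref{Lem:Invariance} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fiber}]
Lemma \ref{Lem:Dense} gives $\beta_\iota\approx\beta_{\mathrm{mod}}$. By Lemma \ref{Lem:Fibration}, $M_\rho$ and $\wh M_\rho$ are then bundles over $S$ with fibers $\F_p$ and $\wh\F_p$. It remains to recognize $\wh\F_p$.

(i) Let $p=2k$. The tangent space of $\sphere(\C^k)$ at $u$ is the orthogonal sum $(\C u)^\perp\oplus\R\,iu$. So we have a diffeomorphism
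\begin{equation}\label{Eq:Even}
\wh\F_p\to\T^1\sphere(\C^k),\qquad(u,w)\mapsto(u,\ w'+w''iu).
\end{equation}

(ii) Let $p=2k+1$ and $\nu=(0,i)\in\C^k\oplus\C$. For $u\in\sphere(U_p)$, the number $c=\langle u,\nu\rangle_\C$ is purely imaginary, so $|u+\nu|^2=2$. The complex reflection
\[
R_u(x)=x-\frac{\langle x,u+\nu\rangle_\C}{1+c}\,(u+\nu)
\]
is unitary, since its eigenvalue on $u+\nu$ is $\frac{c-1}{c+1}$, of modulus one. It sends $u$ to $-\nu$, hence $(\C u)^\perp$ to $\C^k$. So we have a diffeomorphism
\begin{equation}\label{Eq:Odd}
\wh\F_p\to\sphere(\C^k\oplus\R)\times\sphere(\C^k),\qquad(u,w)\mapsto(u,R_uw).
\end{equation}
This completes the proof.
\end{proof}

\subsection{The Obstruction}

Let $j(u_1,u_2)=(-\bar u_2,\bar u_1)$ on $\C^2$, so that $\langle ju,u\rangle_\C=0$. Regard $\C^2$ as the first two coordinates of $\C^{k+1}$. Since $p\geq3$, we get a map
\begin{equation}\label{Eq:Plane}
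\sphere^2=\sphere(\C\oplus\R)\to\wh\F_p,\qquad u\mapsto(u,ju),
\end{equation}
which commutes with $-1$. When $p=3$, the line $(\C u)^\perp$ is $\C\,ju$, so $([u],\lambda)\mapsto[u,\lambda ju]$ is a diffeomorphism $\RP^2\times\sphere^1\to\F_3$.

\begin{proof}[Proof of Theorem \ref{Thm:Obstruction}]
Since $\beta_\iota\approx\beta_{\mathrm{mod}}$, the map \eqref{Eq:Plane} induces a map $\RP^2\to\B(\beta_\iota)\subset\Omega_\rho$ that pulls the double cover of $\Ein^{p-1,p}$ back to $\sphere^2\to\RP^2$. It therefore pulls $w_1(L)$ back to the generator $a$ of $H^1(\RP^2;\Z_2)$. Let $s:\RP^2\to M_\rho$ be its composition with the local diffeomorphism $\Omega_\rho\to M_\rho$. By \eqref{Eq:SW},
\[
s^*w(M_\rho)=(1+a)^{2p+1}=1+a+p\,a^2 .
\]

Let $M'\to S$ be any smooth bundle with closed fiber $F'$, and let $f:M_\rho\to M'$ be a homotopy equivalence. By Wu's formula \cite[\S11]{MS74}, homotopy equivalences of closed manifolds preserve Stiefel-Whitney classes, so $f^*w(M')=w(M_\rho)$. As $\pi_1S$ is torsion-free, the projection of $f\circ s$ to $S$ lifts to $\Ha^2$ and is null-homotopic. Lifting a null-homotopy deforms $f\circ s$ to a map $s'$ into one fiber. That fiber has trivial normal bundle, so $s'^*w(F')=1+a+p\,a^2$. Therefore
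\begin{equation}\label{Eq:Necessary}
w_1(F')\neq0,\qquad\text{and}\qquad w_2(F')\neq0\ \text{ if $p$ is odd}.
\end{equation}

The manifold $\T^1\RP^{p-1}$ is orientable, like every unit tangent bundle. For $p$ odd, \eqref{Eq:SW} gives
\[
w_2(\Ein^{p-1,p-2})=(2p-1)(p-1)\,w_1(L)^2=0 .
\]
So $F$ violates \eqref{Eq:Necessary} in both cases, which proves the first claim. Taking $M'=M_\rho$ shows that $\F_p$ satisfies \eqref{Eq:Necessary}. The second claim follows, again by Wu's formula.
\end{proof}

\begin{remark}[The Faulty Step]
The error in \cite{DE25} is the passage to the quotient in the two lemmas titled ``Geometry of Simplified Pencil'': part (iii) in \S4.2 and part (ii) in \S4.3. Each identifies the bundle $N$ over $\sphere^{p-1}$ and then divides both sides by $-1$, but the identification does not commute with $-1$.

For $p$ even, their identification is \eqref{Eq:Even}. It turns $-1$ into the involution
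\[
(u,\ w'+w''iu)\mapsto(-u,\ -w'+w''iu),
\]
which differs by the last sign from the one that defines $\T^1\RP^{p-1}$. For $p$ odd, they need a trivialization of $N$ that descends to $\RP^{p-1}$, and none exists. Over $\RP^{p-1}$, the sum of $N$ and two copies of the tautological line bundle is trivial, so $w_2(N)\neq0$.
\end{remark}

\subsection{Global Topology}\label{Sec:Global}

By Lemma \ref{Lem:Fibration}, what is left is to find the action of $K$ on the fiber. Let $\C_n$ denote $\C$ with $r_\theta$ acting by $e^{in\theta}$. By a \emph{chain} we mean an $H$-invariant subspace $C_d\oplus C_{d-2}\oplus\cdots$ of $V$, with identifications of real $K$-modules $C_n=\C_n$ for $n\neq0$ and $C_0=\R$, that has the following property. For $z\in\p=\C$ and $x\in C_n$, the vector $z\cdot x$ lies in $C_{n+2}\oplus C_{n-2}$, and for $n<d$ its $C_{n+2}$-component is $c_nzx$ for a constant $c_n\neq0$.

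By the weight theory of $\mathfrak{sl}_2$, an irreducible complex $H$-module of dimension $d+1$ has this form, with its weight lines $C_d,\dots,C_{-d}$ as terms. So does an irreducible real $H$-module of dimension $2q+1$, with terms $C_{2q},\dots,C_2,C_0$. There $C_n$ consists of the real points in the sum of the weight lines $\pm n$.

\begin{lemma}[Weights]\label{Lem:Weights}
The space $V$ is the direct sum of one chain $C_{2q}\oplus\cdots\oplus C_0$ and of chains $C_{2m-1}\oplus\cdots\oplus C_{1-2m}$, where the integers $m$ add up to $\frac{p-q}2$. In each chain the terms lie alternately in $W$ and $U$, with the top term in $W$.
\end{lemma}

\begin{proof}
Let $\sigma$ be $1$ on $U$ and $-1$ on $W$. It commutes with $K$ and anticommutes with $\p$. Let $V'$ and $V''$ be the $(+1)$- and $(-1)$-eigenspaces of the central element $r_\pi$. Both are invariant under $H$ and $\sigma$.

The irreducible summands of $V'$ have odd dimension, and each contributes a line to $\ker X$ for $0\neq X\in\p$. Those of $V''$ have even dimension and contribute nothing. By \eqref{Eq:Kernel}, $V'$ is irreducible, say of dimension $2q+1$. Its terms are pairwise non-isomorphic irreducible $K$-modules, so each lies in $U$ or in $W$. They alternate because $c_n\neq0$. The sum $C_{2q}\oplus C_{2q-4}\oplus\cdots$ has dimension $q+1$, and $X$ maps it to the sum of the other terms, of dimension $q$. By \eqref{Eq:Kernel}, it lies in $W$.

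On $V''$, set $J=\sigma r_{\pi/2}$. Both factors commute with $K$ and anticommute with $\p$, and $J^2=r_\pi=-1$. So $J$ makes $V''$ a complex $H$-module. Split it into complex irreducibles, of dimensions $2m$. On a line of weight $n$ we have $r_{\pi/2}=J^n$, hence $\sigma=J^{1-n}=(-1)^{(n-1)/2}$. Thus the $2m$ weight lines alternate between $U$ and $W$, and exactly one of the two extreme lines lies in $W$. Replacing $J$ by $-J$ on the summand if necessary makes it the top one. Finally, $\sum4m=\dim_\R V''=2(p-q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Global}]
Write $\beta_\iota=\beta^++\beta^-$, where $\beta^\pm(z)$ maps each term $C_n\subset U$ to the term $C_{n\pm2}$ of the same chain. The pencils $\beta_t=\beta^++t\beta^-$, for $t\in[0,1]$, are $K$-equivariant. They are also regular. Indeed, if $z\neq0$ and $u_n$ is the highest nonzero component of $u$ in some chain, then $\beta_t(z)u$ has the nonzero component $c_nzu_n$ in $C_{n+2}$.

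Rescale the coordinates on the terms in $W$ so that $\beta^+(z)x=zx$ on every term $C_n\subset U$. Every term in $W$ is the target of such a map, except for $C_0$ when $q$ is even. Since $p\equiv q\bmod2$, this is an equivalence from $\beta^+$ to $\beta_{\mathrm{mod}}$. It carries $r_\theta$ to the transformation \eqref{Eq:Action} with
\[
\tau=\mathrm{diag}(e^{in_1\theta},\dots,e^{in_k\theta}),\qquad\lambda=e^{2i\theta},
\]
where $n_1,\dots,n_k$ are the nonzero indices of the terms in $U$.

The maps in the proof of Lemma \ref{Lem:Invariance} commute with $K$ whenever the pencils and the equivalence do, because $K$ acts by isometries. Subdividing $[0,1]$, we obtain a diffeomorphism $\wh\B(\beta_\iota)\to\wh\F_p$ commuting with $K$ and with $-1$. Lemma \ref{Lem:Fibration} now gives the two bundle isomorphisms, with
\[
\K=P\times_K\C_2,\qquad\E=P\times_K(\C_{n_1}\oplus\cdots\oplus\C_{n_k}).
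\]

As $\K=P\times_K\p\cong\T S$, its degree is $\pm(2g-2)$. Complex conjugation of $\wh\F_p$ identifies the bundles associated to $(\E,\K)$ and to $(\overline\E,\overline\K)$, so we may assume the sign is $+$. Then $\deg\E=(g-1)\sum n_j$. The first chain contributes the positive numbers among $2(q-1),2(q-3),\dots$, whose sum is $2\lfloor q^2/4\rfloor$. Each other chain contributes $2m-3,2m-7,\dots,1-2m$, whose sum is $-m$. This gives the stated degree. Rank and degree determine a Hermitian bundle over $S$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Cover}]
(i) Since $R_u$ is complex linear and $\U(k)$ fixes $\nu$, the map \eqref{Eq:Odd} turns the action of $(\tau,\lambda)$ into $(u,x)\mapsto(\tau u,\lambda\tau x)$.

(ii) The map \eqref{Eq:Even} turns the action of $\U(k)$ into the standard one on $\T^1\sphere(\C^k)$, and that of $\U(1)$ into $\eta$.

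(iii) Trivialize $\E$ and $\K$ over a disc and over its complement. By (ii), $\wh M_\rho$ has clutching loop $\lambda\mapsto\tau(\lambda)\eta(\lambda)^{2g-2}$, where $\tau(\lambda)$ is the clutching loop of $\E$. Complex conjugation $\kappa$ of $\C^k$ satisfies $\kappa\eta(\lambda)\kappa^{-1}=\eta(\lambda)^{-1}$. When $k$ is even, there is a smooth path $\kappa_t$ in $\SO(p)$ from the identity to $\kappa$. The loops
\[
\lambda\mapsto\tau(\lambda)\,\eta(\lambda)^{g-1}\,\kappa_t\,\eta(\lambda)^{g-1}\kappa_t^{-1}
\]
of diffeomorphisms of $\T^1\sphere^{p-1}$ join the clutching loop of $\wh M_\rho$ to that of $\T^1\sphere(\E)$.

(iv) An oriented real vector bundle of rank at least three over $S$ is trivial if its class $w_2$ vanishes. So $w_2(\rho)=0$ implies triviality, by (i) and (iii).

Conversely, let $E=\E\oplus\R$ for $p$ odd and $E=\E$ for $p$ even. The projection $(u,w)\mapsto u$ induces a bundle map $\wh M_\rho\to\sphere(E)$. On a single fiber it has a section: take $w=(0,1)$ for $p$ even, and use \eqref{Eq:Odd} for $p$ odd. If $\wh M_\rho$ is trivial, this section extends to a fiber-preserving map $S\times\sphere^{p-1}\to\wh M_\rho$. The composition $S\times\sphere^{p-1}\to\sphere(E)$ has degree $\pm1$ on one fiber, hence on all. Its radial extension pulls the mod $2$ Thom class $\Theta$ of $E$ back to that of the trivial bundle. Since $\mathrm{Sq}^2\Theta=w_2(E)\smile\Theta$ \cite[\S8]{MS74}, we get $w_2(\rho)=w_2(E)=0$.
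\end{proof}

\end{document}
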